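\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Nsys}{\mathcal{N}_X^{\mathrm{sys}}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\smnoind}{\smallskip\noindent}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Dualizability of operator systems by one scalar separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Ng's theorem on dual spaces of (not
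necessarily unital) operator systems.

Let $X$ be a complete operator system or, more generally, a complete
semi-matrix ordered operator space. The theorem states that $X^*$ can be
renormed as a dual operator system exactly when the self-adjoint matrices over
$X$ are differences of positive ones, with norm bounds independent of their
size. It also identifies the largest such norm below the dual norm, as a
supremum over positive contractions.

We obtain both statements from a single application of the scalar Hahn--Banach
theorem to an explicit convex cone. The proof uses no extension or
decomposition theorem for completely bounded maps, no representation theorem
and no matricial separation theorem.

The dual functor, and the duality for $C^*$-algebras and unital operator
systems, are recovered as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Duality is a basic tool for finite dimensional operator systems. It rests on a
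result of Choi and Effros \cite[Corollary 4.5]{CE}, by which the matrix ordered
dual of such a system is again a unital operator system. It appears, for
instance, in the spectral truncations of Connes and van Suijlekom \cite{CvS}.

In infinite dimensions the dual may have no order unit, and one asks instead
whether it is an operator system under some equivalent dual matrix norm. Ng
answered this question in \cite[Theorem 3.9]{Ng}: the answer is positive
precisely under a uniform decomposition property, and there is then a canonical
largest norm. The purpose of this article is to give an elementary proof of that
theorem, in its full generality (see Theorem \ref{thm:main}).

The proof in \cite{Ng} obtains the decomposition property from a
weak-$^*$-continuous extension lemma and the Wittstock--Paulsen decomposition
of completely bounded maps. The converse and the maximality of the norm pass
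through a universal dual operator system cover, built with a GNS type lemma
adapted from \cite{BM}.

Several other approaches are available. Han \cite{Han} treated the case when
both $X$ and $X^*$ are isomorphic to operator systems, using Paulsen's
off-diagonal technique, Arveson's extension theorem and Schreiner's duality for
matrix regular spaces. Humeniuk, Kennedy and Manor \cite{HKM} expressed
dualizability in terms of noncommutative convex sets. Jia and Ng \cite{JN}
extended the theory to generating cones, by means of the Effros--Winkler
separation theorem \cite{EW} and a study of matrix biduals (see also
\cite{NT}). The work closest in spirit to ours is that of Araiza and Oikhberg
\cite{AO}, who show, in a framework based on the matricial polars of \cite{EW},
that normality and generation are dual properties of matrix ordered spaces.

Our proof consists of one proposition and some direct verifications. Suppose
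that $\Gamma:X^*\to\CL(\KH)$ is a completely positive complete contraction.
Proposition \ref{prop:key} says that every self-adjoint matrix over $X$ which is
dominated by $\Gamma$ is a limit of elements $aua-bvb$, where $u,v$ are positive
contractions and $a,b$ are positive scalar matrices with $a^2+b^2\le1$. Ignoring
$a$ and $b$, one gets the decomposition property. Keeping them, one gets the
maximality of the norm. The proposition is proved by separating one point from
one convex cone, and the only fact about $\CL(\KH)$ that it needs is that a
self-adjoint operator lying between $-1$ and $1$ is a contraction. In
particular, $\Gamma$ need not be weak-$^*$-continuous. That this continuity can
be dropped is known (see \cite[Corollary 3.14(b)]{Ng} and \cite[\S2]{NT}), but
here it requires no further argument.

The devices we use are not new. The scalar model is the duality between
normality and generation due to Grosberg and Krein \cite{GK}, And\^o \cite{And}
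and Ellis \cite{Ell}, together with the usual geometric series argument.
Normalizing a separating functional by the square root of a positive matrix is
the idea of Effros and Winkler \cite{EW}. That separation is easier for cones,
to which one can pass by homogenization, is observed in \cite[Lemma 2.1]{FNT}
and \cite{Kri}. The evaluation map $\mu$ below comes from \cite{Ng}. Our
contribution is the choice of a cone for which one separation gives the whole
theorem.

After the main theorem, we deduce the principal results of \cite{Ng} on the dual
functor, on $C^*$-algebras and on unital operator systems (Corollaries
\ref{cor:functor} and \ref{cor:unital}). The appendix contains two remarks, one
on best constants and one on the non-matrix case.

\section{Preliminaries: SMOS and their duals}

This section fixes the notation, which mostly follows \cite{Ng}, and records one
elementary lemma.

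We write $M_{k,n}$ for the complex $k\times n$ matrices, $M_n:=M_{n,n}$, and
$\Tr$ for the usual trace. For a vector space $X$, we put
$M_\infty(X):=\bigcup_nM_n(X)$, using upper left corners. A \emph{matrix norm}
on $X$ is a norm on $M_\infty(X)$ such that
\[
\Big\|\sum\nolimits_j a_j^*x_jb_j\Big\|\le
\Big\|\sum\nolimits_j a_j^*a_j\Big\|^{1/2}
\Big\|\sum\nolimits_j b_j^*b_j\Big\|^{1/2}\max\nolimits_j\|x_j\|
\]
for all finite families of scalar matrices $a_j,b_j$ and of
$x_j\in M_\infty(X)$. A linear map $\varphi$ acts entrywise on $n\times n$
matrices, and this action is denoted by $\varphi^{(n)}$. We call $\varphi$ a
\emph{complete embedding} if the maps $\varphi^{(n)}$ are bounded and bounded
below, uniformly in $n$.

\begin{defn}
A \emph{semi-matrix ordered operator space} (\emph{SMOS}) is a $^*$-vector space
$X$ with a matrix norm for which $[x_{k,l}]\mapsto[x_{l,k}^*]$ is isometric, and
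with a closed convex cone $M_\infty(X)^+\subseteq M_\infty(X)^\sa$ that is
stable under $x\mapsto a^*xa$ for all scalar matrices $a$. An \emph{operator
system} is a self-adjoint subspace of some $\CL(\KH)$, with the induced SMOS
structure.
\end{defn}

The cone need not be proper. Completely positive maps are understood to preserve
the involution. For a SMOS $X$, we set
\[
B_n:=\{x\in M_n(X)^\sa:\|x\|\le1\}\quad\text{and}\quad
B_n^+:=B_n\cap M_\infty(X)^+.
\]

For $x\in M_n(X)$ and $f\in M_m(X^*)$, put
$\pair{x}{f}:=[f_{i,j}(x_{k,l})]\in M_n\otimes M_m$. The dual space $X^*$ is a
SMOS with involution $f^*(x):=\overline{f(x^*)}$ and matrix norm
$\|f\|:=\sup_{\|x\|\le1}\|\pair{x}{f}\|$, in which a self-adjoint $f$ is
positive when $\pair{u}{f}\ge0$ for all $u\in M_\infty(X)^+$. Notice that
\begin{equation}\label{eq:module}
\pair{a^*xb}{f}=(a\otimes1)^*\pair{x}{f}(b\otimes1)\quad\text{and}\quad
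\pair{x^*}{f^*}=\pair{x}{f}^*.
\end{equation}
If $\hat x:=\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)
\in M_{2n}(X)^\sa$, then $\|\hat x\|=\|x\|$ and
\begin{equation}\label{eq:hat}
\|\pair{x}{f}\|\le\|\pair{\hat x}{f}\|,\quad\text{with equality when }f=f^*.
\end{equation}
Hence $\|f\|$ can be computed on the self-adjoint balls $B_n$ alone.

\begin{defn}
Let $X$ be a complete SMOS.

\smnoind
(a) $X^*$ is a \emph{dual quasi-operator system} if there is a $^*$-preserving
complete embedding $\Gamma:X^*\to\CL(\KH)$ which is a weak-$^*$-homeomorphism
onto a weak-$^*$-closed subspace, and which satisfies
$f\ge0\Leftrightarrow\Gamma^{(m)}(f)\ge0$ for all $m\in\BN$ and
$f\in M_m(X^*)^\sa$. If $\Gamma$ can be chosen completely isometric, then $X^*$
is a \emph{dual operator system}.

\smnoind
(b) For a matrix norm $\lambda$ on $X$, let
$\lambda^*(f):=\sup_{\lambda(x)\le1}\|\pair{x}{f}\|$. We denote by $\Nsys$ the
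set of those $\lambda^*$ for which $\|\cdot\|\le\lambda\le C\|\cdot\|$ with some
constant $C$, and for which $X^*$, with $\lambda^*$ and the dual matrix cone, is
a dual operator system.
\end{defn}

We also need the scalar pairing $f(x):=\sum_{i,j}f_{i,j}(x_{i,j})$ between
$M_n(X^*)$ and $M_n(X)$. It identifies $M_n(X^*)^\sa$ with the space of bounded
real linear functionals on $M_n(X)^\sa$. For $a\in M_{k,n}$, let
$\xi_a:=\sum_{l,i}a_{l,i}\,e_l\otimes e_i$. Every vector in $\BC^k\otimes\BC^n$
has this form, and expanding both sides gives the familiar identities
\begin{equation}\label{eq:choi}
f(a^*za)=\big\langle\pair{z}{f}\xi_a,\xi_a\big\rangle,\qquad
\|\xi_a\|^2=\Tr(a^*a)\qquad(f\in M_n(X^*);\ z\in M_k(X)).
\end{equation}

\begin{lem}\label{lem:test}
Let $X$ be a SMOS and $f\in M_n(X^*)^\sa$.

\smnoind
(a) If $f(p)\ge0$ for all $p\in M_n(X)^+$, then $f\ge0$.

\smnoind
(b) If $f(a^*za)\le\Tr(a^*a)$ for all $k\in\BN$, $z\in B_k$ and $a\in M_{k,n}$,
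then $\|f\|\le1$.
\end{lem}
\begin{proof}
By \eqref{eq:choi}, the hypothesis of (a) gives $\pair{z}{f}\ge0$ for every
positive $z$. That of (b) gives $\pair{\pm z}{f}\le1$ for every $z\in B_k$, and
\eqref{eq:hat} applies.
\end{proof}

\section{Dual spaces of SMOS as dual operator systems}

Let $X$ be a SMOS. The objects in the main theorem are
\[
U_n:=B_n^+-B_n^+,\qquad U_X:={\bigcup}_nU_n,\qquad
\|f\|^\rd:=\sup\big\{\|\pair{u}{f}\|:u\in B_n^+;\ n\in\BN\big\},
\]
where $f\in M_\infty(X^*)$. We will work with the smaller sets
\[
W_n:=\{aua-bvb:\ u,v\in B_n^+;\ a,b\in M_n^+;\ a^2+b^2\le1\}\subseteq U_n.
\]
An element of $W_n$ has the form $c^*(u\oplus(-v))c$ for a scalar contraction
$c$. So \eqref{eq:module} and continuity give
\begin{equation}\label{eq:W}
\|\pair{w}{f}\|\le\|f\|^\rd\qquad(w\in\overline{W_n};\ f\in M_\infty(X^*)).
\end{equation}

The following proposition carries the whole proof.

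\begin{prop}\label{prop:key}
Let $X$ be a SMOS and $\Gamma:X^*\to\CL(\KH)$ be a completely positive complete
contraction. If $x\in M_n(X)^\sa$ satisfies
$\|\pair{x}{f}\|\le\|\Gamma^{(n)}(f)\|$ for all $f\in M_n(X^*)^\sa$, then $x$
belongs to the norm closure $\overline{W_n}$.
\end{prop}
\begin{proof}
For $y\in M_n(X)^\sa$ and $t\in M_n^+$, write $y\prec t$ if $y=c^*zc$ and
$c^*c\le t$ for some $k\in\BN$, $z\in B_k$ and $c\in M_{k,n}$. This relation is
stable under multiplication by non-negative numbers. It is also stable under
addition: use $z\oplus z'$ and the column formed by $c$ and $c'$. Therefore
\[
K:=\big\{(p-q,\ y-p,\ y'-q,\ t+t'):\ p,q\in M_n(X)^+;\ y\prec t;\
y'\prec t'\big\}
\]
is a convex cone in the real normed space $(M_n(X)^\sa)^3\times M_n^\sa$.

We claim that $(x,0,0,1)\in\overline K$. If not, the Hahn--Banach theorem gives
$F,G,H\in M_n(X^*)^\sa$ and $\rho\in M_n^\sa$ such that $F(x)>\Tr\rho$, while
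\[
F(p-q)+G(y-p)+H(y'-q)\le\Tr\big(\rho(t+t')\big)
\]
for all choices of the variables in the definition of $K$. Letting only one of
$p$, $q$, $(y,t)$, $(y',t')$ be non-zero, we get
\begin{equation}\label{eq:sep}
-H\le F\le G\ \text{ on }M_n(X)^+,\qquad
G(y),\,H(y)\le\Tr(\rho t)\ \text{ whenever }y\prec t.
\end{equation}
The case $y=0$ shows that $\rho\ge0$. Adding a small positive multiple of $1$ to
$\rho$ preserves both \eqref{eq:sep} and $F(x)>\Tr\rho$, so we may assume that
$\rho$ is invertible. Put $\sigma:=\rho^{-1/2}$, and define
$f,g,h\in M_n(X^*)^\sa$ by
\[
f(y):=F(\sigma y\sigma),\qquad g(y):=G(\sigma y\sigma),\qquad
h(y):=H(\sigma y\sigma).
\]
Then $-h\le f\le g$, by Lemma \ref{lem:test}(a). For $z\in B_k$ and
$c\in M_{k,n}$, one has
\[
g(c^*zc)=G\big((c\sigma)^*z(c\sigma)\big)\le\Tr(\rho\sigma c^*c\sigma)
=\Tr(c^*c).
\]
Thus $\|g\|\le1$ by Lemma \ref{lem:test}(b), and likewise $\|h\|\le1$. It
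follows that
\[
-1\le-\Gamma^{(n)}(h)\le\Gamma^{(n)}(f)\le\Gamma^{(n)}(g)\le1,
\]
and the hypothesis yields $\|\pair{x}{f}\|\le1$. Now \eqref{eq:choi} gives
$F(x)=f(\rho^{1/2}x\rho^{1/2})\le\Tr\rho$. This contradiction proves the claim.

Given $\epsilon>0$, choose an element of $K$ whose four coordinates are within
$\epsilon$ of those of $(x,0,0,1)$. As $\|p-y\|\le\epsilon$, we have
$p-y\prec\epsilon1$, and so $p\prec t+\epsilon1$. Write $p=c^*zc$, with
$z\in B_k$ and $c^*c\le a^2$, where $a:=(t+\epsilon1)^{1/2}$. The element
\[
u:=a^{-1}pa^{-1}=(ca^{-1})^*z(ca^{-1})
\]
is positive by the first expression, and has norm at most $1$ by the second.
Hence $p=aua$ with $u\in B_n^+$. In the same way, $q=bvb$ with $v\in B_n^+$ and
$b:=(t'+\epsilon1)^{1/2}$. Since $a^2+b^2\le(1+3\epsilon)1$, we obtain
$p-q\in(1+3\epsilon)W_n$. As $\|x-(p-q)\|\le\epsilon$ and $\epsilon$ is
arbitrary, $x\in\overline{W_n}$.
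\end{proof}

For the opposite direction we use the evaluation map
\[
\mu:X^*\to\CL(\KH_X),\qquad
\mu(f):=\bigoplus_{n\in\BN}\ \bigoplus_{u\in B_n^+}\pair{u}{f},\qquad
\text{where }\KH_X:=\bigoplus_{n\in\BN}\ \bigoplus_{u\in B_n^+}\BC^n.
\]
It preserves the involution. For $f\in M_m(X^*)$, the operator $\mu^{(m)}(f)$ is
the direct sum of the matrices $\pair{u}{f}$, up to a permutation of the basis.
So, by the very definitions,
\begin{equation}\label{eq:mu}
\|\mu^{(m)}(f)\|=\|f\|^\rd,\quad\text{and for }f=f^*,\quad
\mu^{(m)}(f)\ge0\ \Leftrightarrow\ f\ge0.
\end{equation}

The next result is \cite[Theorem 3.9]{Ng}, with Statement (5) added.

\begin{thm}\label{thm:main}
Let $X$ be a complete SMOS.

\smnoind
(a) The following are equivalent.
\begin{enumerate}
\item $X^*$ is a dual quasi-operator system.
\item $U_X$ is a neighborhood of $0$ in $M_\infty(X)^\sa$.
\item $\overline{U_X}$ is a neighborhood of $0$ in $M_\infty(X)^\sa$.
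\item $\Nsys$ is not empty.
\item There is a completely positive complete embedding of $X^*$ into some
$\CL(\KH)$.
\end{enumerate}

\smnoind
(b) When these hold, $\|\cdot\|^\rd$ belongs to $\Nsys$ and dominates every
element of $\Nsys$.
\end{thm}
\begin{proof}
(a) The implications $(4)\Rightarrow(1)\Rightarrow(5)$ are immediate from the
definitions. Compression to the upper left $n\times n$ corner is contractive and
maps $U_X$ into $U_n$. Thus, (2) means that there is $r>0$ with
$rB_n\subseteq U_n$ for all $n$, and (3) means the same with $\overline{U_n}$ in
place of $U_n$.

\noindent
$(5)\Rightarrow(3)$. After rescaling, the embedding $\Gamma$ satisfies
$r\|f\|\le\|\Gamma^{(n)}(f)\|\le\|f\|$ for some $r>0$, all $n$ and all
$f\in M_n(X^*)$. Proposition \ref{prop:key} then applies to every $x\in rB_n$,
so that $rB_n\subseteq\overline{W_n}\subseteq\overline{U_n}$.

\noindent
$(3)\Rightarrow(2)$. Suppose that $rB_n\subseteq\overline{U_n}$, and let
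$x\in rB_n$. Choose $u_j,v_j\in B_n^+$ inductively, with
\[
\Big\|x-\sum\nolimits_{j=0}^N2^{-j}(u_j-v_j)\Big\|\le2^{-N-1}r\qquad(N\ge0).
\]
By completeness, $u:=\sum_{j\ge0}2^{-j-1}u_j$ and $v:=\sum_{j\ge0}2^{-j-1}v_j$
exist in the closed convex set $B_n^+$, and $x/2=u-v$. Hence
$(r/2)B_n\subseteq U_n$.

\noindent
$(2)\Rightarrow(4)$. Let $r\in(0,1]$ satisfy $rB_n\subseteq U_n$ for all $n$.
Since the dual norm can be computed on the balls $B_n$,
\begin{equation}\label{eq:equiv}
\|f\|^\rd\le\|f\|\le(2/r)\|f\|^\rd\qquad(f\in M_\infty(X^*)).
\end{equation}
By \eqref{eq:module} and \eqref{eq:equiv}, the formula
\[
\lambda(x):=\max\Big\{\|x\|,\ \sup\big\{\|\pair{x}{f}\|:f\in M_\infty(X^*);\
\|f\|^\rd\le1\big\}\Big\}
\]
defines a matrix norm on $X$ with $\|\cdot\|\le\lambda\le(2/r)\|\cdot\|$. We
have $\lambda^*\le\|\cdot\|^\rd$ by construction, and
$\lambda^*\ge\|\cdot\|^\rd$ because $\lambda\le1$ on each $B_n^+$. In view of
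\eqref{eq:mu}, it remains to check that $\mu$ is a weak-$^*$-homeomorphism onto
a weak-$^*$-closed subspace.

Each matrix entry of $\mu(f)$ is the value of $f$ at a fixed element of $X$. The
entry functionals span a norm dense subspace of $\CL(\KH_X)_*$, and $X$ is
complete, so $\mu$ is weak-$^*$-continuous. Conversely, suppose that a net
$\mu(f_\alpha)$ converges weak-$^*$ to an operator $R$. The numbers
$f_\alpha(u)$, for $u\in B_1^+$, are entries of $\mu(f_\alpha)$, and $B_1^+$
spans $X$. Hence $f_\alpha$ converges pointwise to a linear functional $f$, with
$|f|\le\|R\|$ on $B_1^+$. As $rB_1\subseteq U_1$, this functional is bounded,
and a comparison of entries gives $R=\mu(f)$. So the range of $\mu$ is
weak-$^*$-closed and $\mu^{-1}$ is weak-$^*$-continuous. We conclude that
$\|\cdot\|^\rd=\lambda^*\in\Nsys$.

\smnoind
(b) We have just seen that $\|\cdot\|^\rd\in\Nsys$. Let $\nu^*\in\Nsys$, and let
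$\Gamma:X^*\to\CL(\KH)$ be completely positive and completely isometric for
$\nu^*$. Since $\nu\ge\|\cdot\|$, the map $\Gamma$ is a complete contraction for
the original dual norm. Consider $x\in M_n(X)$ with $\nu(x)\le1$. By
\eqref{eq:hat},
\[
\|\pair{\hat x}{g}\|=\|\pair{x}{g}\|\le\nu^*(g)=\|\Gamma^{(2n)}(g)\|
\qquad(g\in M_{2n}(X^*)^\sa).
\]
Proposition \ref{prop:key} gives $\hat x\in\overline{W_{2n}}$. Hence, by
\eqref{eq:hat} and \eqref{eq:W}, we have
$\|\pair{x}{f}\|\le\|\pair{\hat x}{f}\|\le\|f\|^\rd$ for every
$f\in M_\infty(X^*)$. Taking the supremum over $x$, we get
$\nu^*\le\|\cdot\|^\rd$.
\end{proof}

This completes the proof of the main theorem. We now turn to its consequences.

A complete operator system $T$ is \emph{dualizable} if it satisfies the
conditions in Theorem \ref{thm:main}(a). In this case, $T^\rd$ denotes the dual
operator system $(T^*,\|\cdot\|^\rd)$.

The statements about second duals need one standard fact, which was not used
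above: if $T$ is a subspace of a $C^*$-algebra $A$, then the canonical map from
the operator space bidual $T^{**}$ into the enveloping von Neumann algebra
$A^{**}$ is a weak-$^*$-continuous complete isometry (see \cite[\S1.4]{BL}).

\begin{lem}\label{lem:compress}
Let $T$ be an operator system, and $Q$ be the set of positive contractions in
$M_\infty(T^*)$.

\smnoind
(a) For $y\in M_n(T)$, one has $\|y\|=\sup_{g\in Q}\|\pair{y}{g}\|$. Moreover,
$y\ge0$ if $\pair{y}{g}\ge0$ for all $g\in Q$.

\smnoind
(b) For the SMOS $X=T^*$, one has $\|\cdot\|^\rd=\|\cdot\|$ on
$M_\infty(T^{**})$.
\end{lem}
\begin{proof}
(a) The compressions of $T\subseteq\CL(\KH)$ to finite dimensional subspaces of
$\KH$ belong to $Q$, and they determine the norm and the positivity of $y$.

\smnoind
(b) Apply the fact above to $A=\CL(\KH)$, and represent $A^{**}$ faithfully and
normally on a Hilbert space. The finite dimensional compressions of the
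resulting map on $T^{**}$ determine the matrix norm. Each of them is
weak-$^*$-continuous and restricts on $T$ to some $g\in Q$, so it equals
$z\mapsto\pair{g}{z}$. Hence $\|\cdot\|\le\|\cdot\|^\rd$, and the other
inequality is trivial.
\end{proof}

\begin{cor}\label{cor:functor}
Let $S$ and $T$ be dualizable operator systems.

\smnoind
(a) $T^\rd$ is dualizable.

\smnoind
(b) $\varphi\mapsto\varphi^*$ is a bijection from the completely positive
completely bounded maps $S\to T$ onto the weak-$^*$-continuous completely
positive completely bounded maps $T^\rd\to S^\rd$. It sends complete
contractions to complete contractions.
\end{cor}
\begin{proof}
(a) By Lemma \ref{lem:compress}(b) and \eqref{eq:mu}, the space $X=T^*$
satisfies Statement (5) of Theorem \ref{thm:main}(a), and hence Statement (2).
The latter is unaffected by passing to the equivalent norm $\|\cdot\|^\rd$.

\smnoind
(b) For $x\in M_n(S)$ and $g\in M_m(T^*)$, one has
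$\pair{\varphi^{(n)}(x)}{g}=\pair{x}{(\varphi^*)^{(m)}(g)}$. Letting $x$ run
over the positive contractions, we see that $\varphi^*$ is completely positive
and $\|(\varphi^*)^{(m)}(g)\|^\rd\le\|\varphi\|_\cb\|g\|^\rd$.

Conversely, a weak-$^*$-continuous completely positive completely bounded map
$\chi:T^\rd\to S^\rd$ equals $\varphi^*$ for a unique bounded $^*$-preserving
map $\varphi:S\to T$. Let $g$ run over $Q$ in the same identity. Lemma
\ref{lem:compress}(a) shows that $\varphi$ is completely positive and that
\begin{equation}\label{eq:phi}
\|\varphi\|_\cb\le\sup\big\{\|\chi^{(m)}(g)\|:g\in Q\cap M_m(T^*);\
m\in\BN\big\}.
\end{equation}
The right hand side is finite, by \eqref{eq:equiv} for $S$.
\end{proof}

\begin{cor}\label{cor:unital}
Let $S$ be a $C^*$-algebra or a unital complete operator system.

\smnoind
(a) $S$ is dualizable, and $\|f\|^\rd\le\|f\|\le2\|f\|^\rd$ for
$f\in M_\infty(S^*)$. If $f\ge0$, then $\|f\|^\rd=\|f\|$.

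\smnoind
(b) The identity map from $S^{**}$ to $(S^\rd)^\rd$ is a weak-$^*$-homeomorphic,
completely isometric complete order isomorphism.

\smnoind
(c) In Corollary \ref{cor:functor}(b), if $\varphi^*:T^\rd\to S^\rd$ is a
complete contraction, then so is $\varphi$.
\end{cor}
\begin{proof}
(a) Every $x\in B_n$ equals $u-v$ with $u,v\in B_n^+$: take $x^\pm$ in a
$C^*$-algebra, and $(1\pm x)/2$ in the unital case. So Theorem \ref{thm:main}
and \eqref{eq:equiv} apply with $r=1$. If $f\ge0$, then
$-\pair{v}{f}\le\pair{x}{f}\le\pair{u}{f}$, which gives
$\|\pair{x}{f}\|\le\|f\|^\rd$.

\smnoind
(b) The spaces $S^\rd$ and $S^*$ have the same matrix cone and equivalent norms.
By part (a), they also have the same positive contractions. The assertion now
follows from Lemma \ref{lem:compress}(b).

\smnoind
(c) With $\chi=\varphi^*$ and $g$ as in \eqref{eq:phi}, part (a) gives
$\|\chi^{(m)}(g)\|=\|\chi^{(m)}(g)\|^\rd\le\|g\|^\rd\le1$.
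\end{proof}

\appendix
\section{Two remarks}

\subsection{Best constants}
Proposition \ref{prop:key} loses no constant. For a SMOS $X$ and $C\ge1$, the
following are equivalent.
\begin{enumerate}
\item There is a completely positive map $\Gamma:X^*\to\CL(\KH)$ with
$C^{-1}\|f\|\le\|\Gamma^{(m)}(f)\|\le\|f\|$ for all $m\in\BN$ and
$f\in M_m(X^*)$.
\item $B_n\subseteq C\,\overline{W_n}$ for all $n\in\BN$.
\item $\|f\|\le C\|f\|^\rd$ for all $f\in M_\infty(X^*)$.
\end{enumerate}
Indeed, $(1)\Rightarrow(2)$ follows from Proposition \ref{prop:key},
$(2)\Rightarrow(3)$ from \eqref{eq:hat} and \eqref{eq:W}, and
$(3)\Rightarrow(1)$ from \eqref{eq:mu}.

The constant in Corollary \ref{cor:unital}(a) is given as $4$ in
\cite[Theorem 3.17(a)]{Ng}; the value $2$ also occurs for matrix regular spaces
in \cite[\S3]{Han}. It cannot be lowered. For the $C^*$-algebra $S=\BC^2$ and
$f(s,t):=s-t$, one has $\|f\|=2$, whereas $\|f\|^\rd=1$, because a difference of
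two positive contractive matrices is a contraction.

\subsection{The non-matrix case}
For an ordered Banach space $X$, the proof of Proposition \ref{prop:key} can be
read with $k=n=1$. Then $y\prec t$ just means $\|y\|\le t$, the matrix $\rho$ is
a number, and $W_1$ is the convex hull of $B_1^+\cup-B_1^+$. The conclusion is
the classical fact that normality of the dual cone forces approximate bounded
generation of the cone of $X$ (see \cite{And,Ell}). The passage to matrices
therefore costs only the identity \eqref{eq:choi} and the replacement of
divisions by positive numbers with conjugations by positive matrices.

\end{document}
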